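\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{rem*}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\gap}{{\rm gap}}
\newcommand{\qtx}[1]{\quad\text{#1}\quad}
\newcommand{\pmat}[1]{\begin{pmatrix} #1 \end{pmatrix}}
\newcommand{\smat}[1]{\left( \begin{smallmatrix} #1 \end{smallmatrix} \right)}
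\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}

\title[Spectral measures of one-channel operators]{Spectral measures of one-channel operators by a change of variables, with application to Anderson type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sadel expressed the spectral measures of a one-channel operator as weak limits built from its $2\times2$ transfer matrices, and deduced absolutely continuous spectrum for Anderson models on partial antitrees. We give a short proof of his theorem, on the half line and on the line. It uses the spectral theorem for matrices, one substitution in an integral, and strong resolvent convergence. No Green's function is computed. The applications are reproved as well, with two moments in place of four. Two of the original statements need a correction, and we give counterexamples to their uncorrected forms.
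\end{abstract}

\maketitle

\section{Introduction and Results}

This paper gives a short proof of the central theorem on one-channel operators, \cite[Theorem~2]{Sa2}, and of the results on absolutely continuous spectrum which rest on it. A one-channel operator is block tridiagonal with off-diagonal blocks of rank one. Its diagonal blocks may have any size, so the underlying graph need not be one-dimensional. The theorem recovers the spectral measures from $2\times 2$ transfer matrices, although these may fail to exist at countably many energies.

For one-dimensional operators such a formula goes back to Carmona \cite{Ca}, see also \cite{CL,Si,RMS}. It underlies the criterion of Last and Simon \cite{LS} and its use for decaying random potentials \cite{KLS}. Sadel extended it to operators with a propagating channel in \cite{Sa1} and to all one-channel operators in \cite{Sa2}. The proof in \cite{Sa2} expresses the Green's function of a finite box by transfer matrices, studies the Weyl circles, averages over a boundary condition, inverts the Stieltjes transform, and then identifies the singular part of the average.

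The shortest earlier treatment we know is the one of the half-space formula in \cite{Sa3}. It allows connections of higher rank and was extended to matrix measures in \cite{BST}, and there is a unitary analogue in \cite{BMST}. In \cite{Sa3} the Green's function identities are replaced by a composition rule for boundary resolvent data. The density is still obtained from a Stieltjes transform, and the singular part by a separate argument.

We average the matrix $f(L)$ itself, where $L$ is the operator in a box, and stay at real energies. The eigenvectors for all boundary conditions lie on a single curve parametrized by the energy. Substituting the energy for the boundary condition gives the density and the point masses in one step (Lemma~\ref{lem-main}). The result is an identity between matrices, so it serves the half line and the line alike. Green's function identities, the composition rule, Weyl circles and Stieltjes inversion are not needed. The proof of Theorem~\ref{th-msr} consists of Sections~\ref{sec-shell} and \ref{sec-id}--\ref{sec-proof}, and it uses no result of the papers above.

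The ingredients are classical. Lemma~\ref{lem-main} is a matrix form of rank one spectral averaging \cite{SW} and is close to de Branges' isometric embeddings \cite{dB}. Its substitution is the counterpart of the formula for the energy derivative of the Pr\"ufer phase, cf.\ \cite[Proposition~6]{RMS}. Cauchy averaging and strong resolvent convergence are used in \cite{Sa2,BST}, and the description of the point masses by a projection appears in \cite{BMST,BST}. Our contribution is to apply the matrix identity to a whole box, which makes the other steps unnecessary.

Theorems~\ref{th-msr}--\ref{th-Anderson} below correspond to Theorems~2--5 of \cite{Sa2}, to which we always refer in its arXiv version. Two assertions there, Theorem~2(iii) and Theorem~5(i), are false in exceptional cases, as we show in Section~\ref{sec-ex}. We prove them in corrected form and everything else in these theorems as stated or under weaker hypotheses.

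\subsection{One-channel operators}

Let $\GG=\bigsqcup_{n\in\ZZ}S_n$ be a union of finite non-empty shells and let $\Psi_n$ be the restriction of a function $\Psi$ to $S_n$. Given Hermitian matrices $V_n$ on $\ell^2(S_n)$, unit vectors $\Ups_n,\Phi_n\in\ell^2(S_n)$ and real numbers $a_n\neq0$, put
\begin{equation}
(\Hh\Psi)_n\,=\,-a_{n+1}\Phi_n\Ups_{n+1}^*\Psi_{n+1}\,-\,a_n\Ups_n\Phi_{n-1}^*\Psi_{n-1}\,+\,V_n\Psi_n\,.
\end{equation}
The compression of $\Hh$ to the shells $n\geq1$ is called $\Hh^+$. We assume that $\Hh$ is \emph{uniquely self-adjoint}, that is, essentially self-adjoint on the finitely supported vectors. The same then holds for $\Hh^+$, because the coupling of $S_0$ to $S_1$ is bounded. Statements about $\Hh^+$ only use the assumptions on $\Hh^+$.

Let $\VV_n\subset\ell^2(S_n)$ be the smallest $V_n$-invariant subspace containing $\Ups_n$ and $\Phi_n$. Its orthogonal complement in $\ell^2(S_n)$ reduces $\Hh$, which acts there as $V_n$. We discard these complements. Thus, except in the Anderson models, $V_n$, $\Hh$ and $\Hh^+$ act on $\VV_n$, $\bigoplus_n\VV_n$ and $\bigoplus_{n\geq1}\VV_n$.\footnote{The space $\VV^+$ of \cite{Sa2} is a reducing subspace of finite codimension in the last one, so our conclusions hold for it too.}

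\subsection{Transfer matrices}

All energies $\lambda$ are real. For $\lambda\notin\spec V_n$ define
\begin{equation}\label{eq-g}
g_{\lambda,n}=\pmat{\alpha_{\lambda,n}&\beta_{\lambda,n}\\ \bar\beta_{\lambda,n}&\delta_{\lambda,n}}
=\pmat{\Ups_n^*\\ \Phi_n^*}(V_n-\lambda)^{-1}\pmat{\Ups_n&\Phi_n}.
\end{equation}
We assume that the channel is \emph{not broken}, meaning that no $\beta_{\lambda,n}$ vanishes identically in $\lambda$. Let $A_n$ be the finite set of real zeros of the polynomial $p_n(\lambda)=\det(V_n-\lambda)\beta_{\lambda,n}$, and put $B_{l,n}=\bigcup_{l\leq k\leq n}A_k$ and $B_\infty=B_{-\infty,\infty}$. These are the real exceptional energies of \cite{Sa2}, see Section~\ref{sec-shell}. The transfer matrix is
\begin{equation}\label{eq-T}
T_{\lambda,n}\,=\,\frac1{\beta_{\lambda,n}}\pmat{a_n^{-1}&-a_n\alpha_{\lambda,n}\\ a_n^{-1}\delta_{\lambda,n}&a_n(|\beta_{\lambda,n}|^2-\alpha_{\lambda,n}\delta_{\lambda,n})}.
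\end{equation}

\begin{definition}
A \emph{solution on $(l,n]$} at the energy $\lambda$ consists of vectors $\Psi_k\in\VV_k$, $l<k\leq n$, and two numbers $\tilde x_l$, $x_{n+1}$ such that for $l<k\leq n$
\begin{equation}\label{eq-shell}
(V_k-\lambda)\Psi_k=a_k\tilde x_{k-1}\Ups_k+a_{k+1}x_{k+1}\Phi_k\,,\qquad x_k=\Ups_k^*\Psi_k\,,\quad \tilde x_k=\Phi_k^*\Psi_k\,.
\end{equation}
Its \emph{data} are the vectors $\vec x_k=\smat{a_{k+1}x_{k+1}\\ \tilde x_k}$, $l\leq k\leq n$. A real unit vector $\vec y$ is \emph{trapping at $l$} if, for some $n$ and $\lambda$, there is a solution on $(l,n]$ with $\vec x_l=\vec y$ and $\vec x_n=0$.
\end{definition}

\begin{prop}\label{prop-T}
\begin{enumerate}[{\rm (i)}]
\item The matrix $T_{\lambda,n}$ extends continuously to $\RR\setminus A_n$, with values in $e^{i\RR}\SL(2,\RR)$. For $\lambda\notin A_n$ every $\vec x_{n-1}\in\CC^2$ belongs to exactly one solution on $(n-1,n]$. This solution is continuous in $\lambda$ and has $\vec x_n=T_{\lambda,n}\vec x_{n-1}$.
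\item For each $l$, only countably many vectors are trapping at $l$.
\item If $\lambda\in A_k$, every formal solution of $\Hh\Psi=\lambda\Psi$ is the sum of one supported on the shells $n\leq k$ and one supported on the shells $n\geq k$. The same holds for $\Hh^+$ if $k\geq1$.
\end{enumerate}
\end{prop}

For $l<n$ write $T_{\lambda,l,n}=T_{\lambda,n}\cdots T_{\lambda,l+1}$ and $T_{\lambda,n,l}=T_{\lambda,l,n}^{-1}$. By (i), for $\lambda\notin B_{l+1,n}$ a solution on $(l,n]$ is determined by any one of its data. Let $\Psi^u_\lambda$ and $\Psi^w_\lambda$ be the solutions with $\vec x_0=\smat{a_1\\0}$ and $\vec x_0=\smat{0\\1/a_1}$.

\subsection{Spectral Theory}

The spectral measures of $\Hh$ and $\Hh^+$ at a vector $\varphi$ are denoted by $\mu_\varphi$ and $\mu^+_\varphi$. Let $Q$ and $Q^+$ be the orthogonal projections onto the closed spans of the finitely supported eigenfunctions of $\Hh$ and $\Hh^+$. We set
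\begin{align*}
\nu^+&=a_1^2\mu^+_{Q^+\Ups_1}\,, & \rho^+&=a_1^2\mu^+_{\Ups_1}-\nu^+\,,\\
\nu&=a_1^2\mu_{Q\Ups_1}+\mu_{Q\Phi_0}\,, & \rho&=a_1^2\mu_{\Ups_1}+\mu_{\Phi_0}-\nu\,.
\end{align*}
Limits of measures are tested against bounded continuous functions, and $m,n\to\infty$ may be taken along any sequence of pairs. We write $\vec e_\theta=\smat{\cos\theta\\ \sin\theta}$.

\begin{Theo}\label{th-msr}
The measures $\nu^+$ and $\nu$ are carried by the countable set $B_{1,\infty}$, and the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\displaystyle d\rho^+=\lim_{n\to\infty}\pi^{-1}\left\|T_{\lambda,0,n}\smat{1\\0}\right\|^{-2}d\lambda$.
\item For $n\geq1$ and $\varphi\in\VV_n$ one has $d\mu^+_\varphi=|\varphi^*\Psi^u_{\lambda,n}|^2\,d\mu^+_{\Ups_1}$ on $\RR\setminus B_{1,n}$.
\item For $m,n\geq2$ and a real unit vector $\vec y$ let
$$
r_{m,n,\vec y}(\lambda)=\frac1\pi\,\frac{\|T_{\lambda,-m,0}\,\vec y\|^2}{\|T_{\lambda,-m,n}\,\vec y\|^2}
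=\frac1\pi\left\|T_{\lambda,0,n}\frac{T_{\lambda,-m,0}\,\vec y}{\|T_{\lambda,-m,0}\,\vec y\|}\right\|^{-2}.
$$
There are positive measures $\nu_{m,n,\vec y}$ on $B_{1,n}$ such that, for every sequence of real unit vectors $\vec y_m$,
\begin{equation}\label{eq-line1}
a_1^2\,d\mu_{\Ups_1}+d\mu_{\Phi_0}=\lim_{m,n\to\infty}\big(d\nu_{m,n,\vec y_m}+r_{m,n,\vec y_m}\,d\lambda\big).
\end{equation}
If no $\vec y_m$ is trapping at $-m$, then
\begin{equation}\label{eq-line2}
d\rho=\lim_{m,n\to\infty}r_{m,n,\vec y_m}\,d\lambda\,.
\end{equation}
Moreover,
\begin{equation}\label{eq-line3}
d\rho=\lim_{m,n\to\infty}\frac{d\lambda}{\pi^2}\int_0^\pi\|T_{\lambda,0,-m}\vec e_\theta\|^{-2}\,\|T_{\lambda,0,n}\vec e_\theta\|^{-2}\,d\theta\,.
\end{equation}
\item For $n\in\ZZ$ and $\varphi\in\VV_n$ one has, on $\RR\setminus B_\infty$,
$$
d\mu_\varphi\leq\big(|\varphi^*\Psi^u_{\lambda,n}|^2+|\varphi^*\Psi^w_{\lambda,n}|^2\big)\,d(\mu_{\Ups_1}+a_1^2\mu_{\Phi_0})\,.
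$$
\end{enumerate}
\end{Theo}

\begin{rem*}
\begin{enumerate}[{\rm (i)}]
\item In \cite{Sa2}, \eqref{eq-line2} is asserted for every sequence $\vec y_m$. By \eqref{eq-line1} this is true on every open set disjoint from $B_{1,\infty}$, and so on all of $\RR$ for Jacobi operators. In general the limit need not exist, see Section~\ref{sec-ex}.
\item Apply Proposition~\ref{prop-T}(iii) at all $k$ with $\lambda\in A_k$. An eigenfunction with exceptional eigenvalue $\lambda$ then becomes a locally finite sum of eigenfunctions. Each is supported from one such shell to the next, or on the outer side of the first or last one, these shells included. This is the form of the eigenfunctions in \cite[Theorem~1]{Sa2}.
\end{enumerate}
\end{rem*}

\begin{Theo}\label{th-ac}
Assume one of the conditions
$$
{\rm (a)}\;\;\liminf_{n\to\infty}\int_a^b\|T_{\lambda,0,n}\|^p\,d\lambda<\infty\;\text{ for some }p>2,\qquad
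{\rm (b)}\;\;\int_a^b\sup_{n\geq1}\|T_{\lambda,0,n}\|^2\,d\lambda<\infty.
$$
Then $\rho^+$ and $\rho$ are absolutely continuous on $(a,b)$, with densities in $L^{p/2}$ in case {\rm (a)}. The spectra of $\Hh^+$ and $\Hh$ contain $[a,b]$ and are purely absolutely continuous in $(a,b)\setminus B_{1,\infty}$ and $(a,b)\setminus B_\infty$, respectively.
\end{Theo}

\section{Application to random operators}

Now let $V_n,a_n,\Ups_n,\Phi_n$ be random, such that the assumptions above hold almost surely. The following theorem contains \cite[Theorem~4]{Sa2}, where four moments are required.

\begin{Theo}\label{th-random}
Let $I\subset\RR$ be open and let $T:I\to e^{i\RR}\SL(2,\RR)$ be continuous with $|\Tr T(\lambda)|<2$. Suppose that for each $\lambda\in I$ the matrices $W_{\lambda,n}=T_{\lambda,n}-T(\lambda)$, $n\geq1$, are almost surely defined and independent, and that
$$
\sum_{n\geq1}\big(\|\EE W_{\lambda,n}\|+\EE\|W_{\lambda,n}\|^2\big)
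$$
is bounded on compact subsets of $I$. Then almost surely the spectra of $\Hh^+$ and $\Hh$ contain $I$ and are purely absolutely continuous in $I\setminus B_{1,\infty}$ and $I\setminus B_\infty$, respectively.
\end{Theo}

\subsection{Partial antitrees}

These are half-space graphs with $a_n=-1$ and a weighted adjacency matrix $M_n$ inside $S_n$. We consider the two families of \cite{Sa2}.

\smallskip
\noindent{\bf Example 1.} The shell $S_n$ consists of two copies of a set of $s_n$ points, and $M_n=\smat{0&\one\\ \one&0}$. The vectors $\Ups_n$ and $\Phi_n$ are the normalized indicator functions of the first and the second copy.

\smallskip
\noindent{\bf Example 2.} Fix a real symmetric $k\times k$ matrix $M$ and unit vectors $\Ups,\Phi\in\RR^k$. Let $S_n=\bigsqcup_{j=1}^kS_{n,j}$ and $s_n=\min_j\#S_{n,j}\geq1$. Let $J_n:\CC^k\to\ell^2(S_n)$ send the $j$-th basis vector to the normalized indicator function of $S_{n,j}$, and put $M_n=J_nMJ_n^*$, $\Ups_n=J_n\Ups$, $\Phi_n=J_n\Phi$. The graphs $\mathbb A_{\bf r}$ of \cite{Sa2} are the case where $M=O{\bf a}O^*$ and $\Ups,\Phi$ are the normalized indicators of the first $k_1$ and last $k_3$ coordinates. The growth condition imposed there is equivalent to $\sum_ns_n^{-1}<\infty$.

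\subsection{Anderson type models}

Let $(\omega_x)$ be independent with a common compactly supported distribution $\tau$, and let $[\sigma_-,\sigma_+]$ be the convex hull of $\supp\tau$. The Anderson model $\Hh_\omega$ is the bounded operator $\Hh^+$ with $V_n=M_n+\diag(\omega_x)_{x\in S_n}$, acting on all of $\bigoplus_{n\geq1}\ell^2(S_n)$.

In Example 1, let $I_-$ and $I_+$ be the sets of $\lambda$ with $|\lambda-x|<1$, respectively $|\lambda-x|>1$, for all $x\in\supp\tau$. Put $I_0=I_-\cup I_+$ and $I_\gap=I_+\cap[\sigma_-,\sigma_+]$, and for $\lambda\in I_0$ let
$$
g_\lambda=\iint\pmat{x-\lambda&1\\1&x'-\lambda}^{-1}d\tau(x)\,d\tau(x')\,.
$$
In Example 2, let $I_0$ be the set of $\lambda\notin[\sigma_-,\sigma_+]$ such that, for every diagonal matrix $D$ with $\sigma_-\leq D\leq\sigma_+$, the matrix $D+M-\lambda$ is invertible and $\Ups^*(D+M-\lambda)^{-1}\Phi\neq0$. Put $I_\gap=\emptyset$, and for $\lambda\in I_0$ let
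$$
g_\lambda=\pmat{\Ups^*\\ \Phi^*}(h_\lambda+M)^{-1}\pmat{\Ups&\Phi},\qquad h_\lambda^{-1}=\int\frac{d\tau(x)}{x-\lambda}\,.
$$
In both examples write $g_\lambda=\smat{\alpha_\lambda&\beta_\lambda\\ \beta_\lambda&\delta_\lambda}$. The open set
$$
I_\tau=\{\lambda\in I_0\,:\,|1+\beta_\lambda^2-\alpha_\lambda\delta_\lambda|<2|\beta_\lambda|\}
$$
is the energy region of \cite[Theorem~5]{Sa2}.

\begin{Theo}\label{th-Anderson}
Let $\sum_ns_n^{-1}<\infty$. Almost surely $I_\tau\subset\spec\Hh_\omega$, and the spectrum in $I_\tau\setminus I_\gap$ is purely absolutely continuous. In $I_\tau\cap I_\gap$ it is almost surely absolutely continuous apart from a set of eigenvalues with no accumulation point in $I_\tau$.
\end{Theo}

\begin{rem*}
The set $I_\gap$ is empty unless we are in Example 1 and $\supp\tau$ has a gap longer than $2$. In that case the eigenvalues can occur, contrary to \cite[Theorem~5(i)]{Sa2}. See Section~\ref{sec-ex}.
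\end{rem*}

\section{Proof of Proposition~\ref{prop-T}}\label{sec-shell}

(i) Given $\vec x_{n-1}$, equation \eqref{eq-shell} is the linear system
\begin{equation}\label{eq-border}
\pmat{V_n-\lambda&-\Phi_n\\ \Ups_n^*&0}\pmat{\Psi_n\\ a_{n+1}x_{n+1}}=\pmat{a_n\tilde x_{n-1}\Ups_n\\ x_n}.
\end{equation}
By the Schur complement formula its determinant is $p_n(\lambda)$. So for $\lambda\notin A_n$ it has a unique solution, which is linear in $\vec x_{n-1}$ and continuous in $\lambda$. If also $\lambda\notin\spec V_n$, then \eqref{eq-shell} gives $\smat{x_n\\ \tilde x_n}=g_{\lambda,n}\smat{a_n\tilde x_{n-1}\\ a_{n+1}x_{n+1}}$, which rearranges to $\vec x_n=T_{\lambda,n}\vec x_{n-1}$. Here $\beta_{\lambda,n}T_{\lambda,n}$ is real with determinant $|\beta_{\lambda,n}|^2$. As $e^{i\RR}\SL(2,\RR)$ is closed, the continuous extension stays in it.

(ii) Let $\Hh_{l,n}$ be the compression of $\Hh$ to $\bigoplus_{l<k\leq n}\VV_k$. Being a solution on $(l,n]$ means that
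\begin{equation}\label{eq-box}
(\Hh_{l,n}-\lambda)\Psi=a_{l+1}\tilde x_l\Ups_{l+1}+a_{n+1}x_{n+1}\Phi_n\,.
\end{equation}
By (i), a solution with $\vec x_n=0\neq\vec x_l$ has $\lambda\in B_{l+1,\infty}$. Take two such solutions $\Psi,\Psi'$ at the same $\lambda$, with $\vec x_l=\vec e_\theta$ and $\vec x_l\!{}'=\vec e_{\theta'}$, and extend them by zero to a common box. By \eqref{eq-box}, the symmetry of $\Hh_{l,n}-\lambda$ gives $\sin\theta\cos\theta'=\sin\theta'\cos\theta$. So each $\lambda\in B_{l+1,\infty}$ yields at most one trapping vector, up to sign.

(iii) For $\lambda\in A_k$ the matrix in \eqref{eq-border}, with $n=k$, has a kernel vector $(\eta,t)\neq0$. Thus $(V_k-\lambda)\eta=t\Phi_k$ and $\Ups_k^*\eta=0$. The vector $\vec y=\smat{t\\ \Phi_k^*\eta}$ is not zero, because no eigenvector of $V_k$ in $\VV_k$ is orthogonal to both $\Ups_k$ and $\Phi_k$. Since $t\,\eta^*\Phi_k=\eta^*(V_k-\lambda)\eta$ is real, we may take $\vec y$ real. Multiplying \eqref{eq-shell} by $\eta^*$ gives $t\tilde x_k=a_{k+1}x_{k+1}\Phi_k^*\eta$, so $\vec x_k=\kappa\vec y$ for some $\kappa$. Hence $(\ldots,0,\kappa\eta,\Psi_{k+1},\Psi_{k+2},\ldots)$ is a solution. Subtracting it from $\Psi$ gives the other one. \qed

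\smallskip
Let us compare $A_n$ with its description in \cite{Sa2}. Off $\spec V_n$, the zeros of $p_n$ are those of $\beta_{\lambda,n}$. As $\beta_{\lambda,n}$ has at most simple poles, $p_n$ vanishes at every multiple eigenvalue of $V_n$. At a simple eigenvalue it is non-zero exactly if the eigenvector overlaps both $\Ups_n$ and $\Phi_n$, that is, lies in the cyclic spaces of both. This is the set given there.

\section{Spectral measures}

Throughout this section $f$ is a bounded continuous function on $\RR$.

\subsection{An identity for matrices}\label{sec-id}

\begin{lemma}\label{lem-main}
Let $L$ be a Hermitian matrix and $\phi\neq0$ a vector. Let $Q_L$ be the orthogonal projection onto the span of those eigenvectors of $L$ which are orthogonal to $\phi$. Put $v_\lambda=(L-\lambda)^{-1}\phi$ and $d_\lambda=\phi^*v_\lambda$. Then
$$
\int_\RR f(L-t^{-1}\phi\phi^*)\,\frac{dt}{\pi(1+t^2)}\,=\,f(L)Q_L+\frac1\pi\int_\RR f(\lambda)\,\frac{v_\lambda v_\lambda^*}{1+d_\lambda^2}\,d\lambda\,.
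$$
\end{lemma}

\begin{proof}
The range of $Q_L$ reduces $L$ and is orthogonal to $\phi$ and $v_\lambda$. The identity is trivial on this range, so we may assume $Q_L=0$.

Let $\psi$ be an eigenvector of $L-t^{-1}\phi\phi^*$, so that $(L-\lambda)\psi=t^{-1}(\phi^*\psi)\phi$. Since $Q_L=0$, we have $\phi^*\psi\neq0$. Thus $\phi$ lies in the range of $L-\lambda$ and is orthogonal to its kernel, which is therefore trivial. So $\psi$ is a multiple of $v_\lambda$, and $d_\lambda=t$. Conversely, $v_\lambda$ is an eigenvector whenever $d_\lambda=t$. The spectral theorem now gives
$$
f(L-t^{-1}\phi\phi^*)=\sum_{\lambda\,:\,d_\lambda=t}f(\lambda)\,\frac{v_\lambda v_\lambda^*}{\|v_\lambda\|^2}\,.
$$
The derivative of $d_\lambda$ is $\|v_\lambda\|^2>0$. Integrate over $t$ and substitute $t=d_\lambda$ on each component of $\RR\setminus\spec L$.
\end{proof}

\subsection{Finite boxes}

Fix $n\geq l+2$ and a real unit vector $\vec y=\vec e_\theta$. If $\cos\theta\neq0$, let
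$$
L=\Hh_{l,n}-a_{l+1}^2\tan\theta\;\Ups_{l+1}\Ups_{l+1}^*\,.
$$
If $\cos\theta=0$, let $L$ be the compression of $\Hh_{l,n}$ to $\Ups_{l+1}^\perp$. In both cases \eqref{eq-box} shows that $(L-\lambda)\Psi=c\,\Phi_n$ holds exactly if $\Psi$ is a solution on $(l,n]$ with $\vec x_l\in\CC\vec y$ and $a_{n+1}x_{n+1}=c$.

We apply Lemma~\ref{lem-main} with $\phi=\Phi_n$. Taking $c=0$, the range of $Q_L$ is spanned by the solutions with $\vec x_l\in\CC\vec y$ and $\vec x_n=0$, which we call \emph{trapped}. Taking $c=1$, the vector $v_\lambda$ is a solution with $\vec x_l\in\CC\vec y$ and $\vec x_n=\smat{1\\ d_\lambda}$. For $\lambda\notin B_{l+1,n}$ it is thus a multiple of the solution $\Psi_\lambda$ with $\vec x_l=\vec y$, and $\smat{1\\d_\lambda}$ is the same multiple of $T_{\lambda,l,n}\vec y$. Therefore
\begin{equation}\label{eq-finite}
\int_\RR f(L-t^{-1}\Phi_n\Phi_n^*)\,\frac{dt}{\pi(1+t^2)}\,=\,f(L)Q_L+\frac1\pi\int_\RR f(\lambda)\,\frac{\Psi_\lambda\Psi_\lambda^*}{\|T_{\lambda,l,n}\vec y\|^2}\,d\lambda\,.
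\end{equation}

\subsection{Proof of Theorem~\ref{th-msr}}\label{sec-proof}

We use the following standard fact \cite[Theorems VIII.25(a) and VIII.20(b)]{RS}. If self-adjoint operators $H_j$ and $H$ have a common core on which $H_j\psi\to H\psi$, then $f(H_j)\to f(H)$ strongly.

For $\Hh^+$ take $l=0$, $\vec y=\smat{1\\0}$ and $n\to\infty$. For $\Hh$ take $l=-m$, $\vec y=\vec y_m$ and $m,n\to\infty$. For fixed $t$, the matrices $L-t^{-1}\Phi_n\Phi_n^*$, extended by zero, eventually act on any given finitely supported vector like the limit operator. By dominated convergence in $t$, \eqref{eq-finite} gives for finitely supported $\varphi$
\begin{equation}\label{eq-master}
\int f\,d\mu_\varphi=\lim\left(\varphi^*f(L)Q_L\varphi+\frac1\pi\int f(\lambda)\,\frac{|\varphi^*\Psi_\lambda|^2}{\|T_{\lambda,l,n}\vec y\|^2}\,d\lambda\right),
\end{equation}
with $\mu^+_\varphi$ in place of $\mu_\varphi$ on the half line. By Proposition~\ref{prop-T}(i), a trapped solution with $\lambda\notin B_{1,n}$ has $\vec x_0=0$. So only energies in $B_{1,n}$ contribute to the first term when $\varphi=\Ups_1$ or $\varphi=\Phi_0$.

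\smallskip
\noindent\emph{Part (i).} The trapped solutions are exactly the eigenfunctions of $\Hh^+$ supported in the box. Hence $f(L)Q_L=f(\Hh^+)Q_L$, and $Q_L$ increases to $Q^+$. In particular $\nu^+$ is carried by $B_{1,\infty}$. Take $\varphi=a_1\Ups_1$ in \eqref{eq-master}. The first term tends to $\int f\,d\nu^+$, and $\varphi^*\Psi_\lambda=1$.

\smallskip
\noindent\emph{Part (iii).} Add \eqref{eq-master} for $\varphi=a_1\Ups_1$ and for $\varphi=\Phi_0$. The numerators add up to $\|\vec x_0\|^2=\|T_{\lambda,-m,0}\vec y\|^2$. The first terms add up to the integral of $f$ against a positive measure $\nu_{m,n,\vec y}$ on $B_{1,n}$. This is \eqref{eq-line1}.

If $\vec y_m$ is not trapping at $-m$, every trapped solution has $\vec x_{-m}=0$. The trapped solutions are then exactly the eigenfunctions of $\Hh$ supported in the box. So $f(L)Q_L=f(\Hh)Q_L$ and $Q_L\to Q$ strongly, which gives \eqref{eq-line2}. Such $\vec y_m$ exist by Proposition~\ref{prop-T}(ii), so $\nu$ is carried by $B_{1,\infty}$.

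In fact, \eqref{eq-line2} holds for the constant sequence $\vec y_m=\vec e_\vartheta$ for all but countably many $\vartheta$. By \eqref{eq-finite} with $f=1$ we have $\int r_{m,n,\vec y}\,d\lambda\leq a_1^2+1$, so we may average \eqref{eq-line2} over $\vartheta\in[0,\pi)$. For fixed $\lambda$, let $\vec e_\theta$ be parallel to $T_{\lambda,-m,0}\vec e_\vartheta$. Then $r_{m,n,\vec e_\vartheta}=\pi^{-1}\|T_{\lambda,0,n}\vec e_\theta\|^{-2}$. As $T_{\lambda,0,-m}$ is a phase times a matrix in $\SL(2,\RR)$, we have $d\vartheta=\|T_{\lambda,0,-m}\vec e_\theta\|^{-2}d\theta$. This gives \eqref{eq-line3}.

\smallskip
\noindent\emph{Parts (ii) and (iv).} Fix $n$ and $\varphi\in\VV_n$, and let $B$ be the finite set $B_{1,n}$ if $n\geq1$ and $B_{n,0}$ if $n\leq0$. Let $N$ be large. An eigenvector $\psi$ of $\Hh_{0,N}$ or $\Hh_{-N,N}$ is a solution on the box. If its eigenvalue $\lambda$ is not in $B$, then $\psi_n=x_1\Psi^u_{\lambda,n}+a_1\tilde x_0\Psi^w_{\lambda,n}$, with $\tilde x_0=0$ in the first case. In the two cases we get, respectively,
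\begin{align*}
|\varphi^*\psi|^2&=|\varphi^*\Psi^u_{\lambda,n}|^2\,|\Ups_1^*\psi|^2,\\
|\varphi^*\psi|^2&\leq\big(|\varphi^*\Psi^u_{\lambda,n}|^2+|\varphi^*\Psi^w_{\lambda,n}|^2\big)\big(|\Ups_1^*\psi|^2+a_1^2|\Phi_0^*\psi|^2\big).
\end{align*}
Multiply by $f(\lambda)$, where $f\geq0$ has compact support in $\RR\setminus B$, and sum over an orthonormal basis of eigenvectors. The functions $f(\lambda)|\varphi^*\Psi^{u}_{\lambda,n}|^2$ and $f(\lambda)|\varphi^*\Psi^{w}_{\lambda,n}|^2$ are bounded and continuous, so we may let $N\to\infty$. \qed

\subsection{Proof of Theorem~\ref{th-ac}}

We follow \cite{LS}. Since $\|T^{-1}\|=\|T\|$ on $e^{i\RR}\SL(2,\RR)$, the densities in Theorem~\ref{th-msr}(i) and \eqref{eq-line2} lie between $\pi^{-1}\|T_{\lambda,0,n}\|^{-2}$ and $\pi^{-1}\|T_{\lambda,0,n}\|^2$. Hence, for $0\leq f\in C_c(a,b)$ and for $\rho^+$ as well as $\rho$,
$$
\limsup_{n\to\infty}\int f\,\|T_{\lambda,0,n}\|^{-2}\,d\lambda\,\leq\,\pi\int f\,d\rho\,\leq\,\liminf_{n\to\infty}\int f\,\|T_{\lambda,0,n}\|^2\,d\lambda\,.
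$$
In case (a) the right side is at most $C\|f\|_q$, where $q$ is dual to $p/2$, so $\rho$ has a density in $L^{p/2}(a,b)$. In case (b) it has a density bounded by $\sup_n\|T_{\lambda,0,n}\|^2$. In both cases the right side is finite, and
$$
\Big(\int f\,d\lambda\Big)^2\leq\int f\,\|T_{\lambda,0,n}\|^2\,d\lambda\int f\,\|T_{\lambda,0,n}\|^{-2}\,d\lambda
$$
shows that the left side is positive for $f\neq0$. So $[a,b]$ lies in the spectrum. Off the exceptional sets $\nu^+$ and $\nu$ vanish, and Theorem~\ref{th-msr}(ii) and (iv) give absolute continuity for every $\varphi\in\VV_n$. These vectors span a dense subspace. \qed

\section{Proofs for random operators}

\subsection{Proof of Theorem~\ref{th-random}}

In place of the fourth moment bound of \cite{KLS,Sa2} we use a maximal inequality. Martingale inequalities were applied to decaying random perturbations in \cite{BL}.

\begin{lemma}\label{lem-prod}
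Let $T\in e^{i\RR}\SL(2,\RR)$ with $|\Tr T|<2$. Let $W_n$ be independent random matrices with $\sum_n(\|\EE W_n\|+\EE\|W_n\|^2)\leq C$. Then
$$
\EE\,\sup_n\|(T+W_n)\cdots(T+W_1)\|^2\leq C',
$$
where $C'$ depends only on $C$ and an upper bound for $\Lambda=(\|T\|+1)(1-|\Tr T|^2/4)^{-1/2}$.
\end{lemma}

\begin{proof}
If $T'\in\SL(2,\RR)$ has trace $2\cos\kappa$, then $\sin\kappa\;T'^j=\sin(j\kappa)T'-\sin((j-1)\kappa)\one$. Hence $\|T^j\|\leq\Lambda$ for all $j\in\ZZ$, and it suffices to bound $Z_n=T^{-n}(T+W_n)\cdots(T+W_1)$. We have $Z_n=(\one+U_n)Z_{n-1}$, where $U_n=T^{-n}W_nT^{n-1}$ is independent of $Z_{n-1}$ and $\sum_n(\|\EE U_n\|+\EE\|U_n\|^2)\leq C_1:=\Lambda^4C$. In the Hilbert--Schmidt norm $|\cdot|$,
$$
\EE|Z_n|^2\leq\big(1+2\|\EE U_n\|+\EE\|U_n\|^2\big)\,\EE|Z_{n-1}|^2,
$$
so $\EE|Z_n|^2\leq C_2:=2e^{2C_1}$. Now write
$$
Z_n=\one+\sum_{j\leq n}(\EE U_j)Z_{j-1}+\sum_{j\leq n}(U_j-\EE U_j)Z_{j-1}\,.
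$$
The supremum over $n$ of the first sum has $L^2$ norm at most $C_1\sqrt{C_2}$. The second sum is a martingale $N_n$ with $\EE|N_n|^2\leq4C_1C_2$. Doob's inequality $\EE\sup_n|N_n|^2\leq4\sup_n\EE|N_n|^2$ finishes the proof.
\end{proof}

The lemma applies uniformly for $\lambda$ in a compact interval $[a,b]\subset I$. By Fubini's theorem, condition (b) of Theorem~\ref{th-ac} holds almost surely. Countably many such intervals $(a,b)$ cover $I$, which proves Theorem~\ref{th-random}. \qed

\subsection{Proof of Theorem~\ref{th-Anderson}}

Let $\lambda\in I_0$. We first show that $V_n-\lambda$ is invertible on $\ell^2(S_n)$, and we write $g_{\lambda,n}$ as a function of a vector $Y_n(\lambda)$ of empirical averages.

In Example 1, $V_n-\lambda$ is a direct sum of $s_n$ independent matrices $\smat{x-\lambda&1\\1&x'-\lambda}$, and $Y_n(\lambda):=g_{\lambda,n}$ is the average of their inverses. The determinant $(x-\lambda)(x'-\lambda)-1$ is non-zero on $I_0$. It is negative on $I_-$ and positive on $I_+\setminus I_\gap$, so $\beta_{\lambda,n}\neq0$ for $\lambda\notin I_\gap$.

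In Example 2, let $Y_n=Y_n(\lambda):=J_n^*\diag(\omega_x-\lambda)^{-1}J_n$. This is the diagonal matrix of the averages of $(\omega_x-\lambda)^{-1}$ over the sets $S_{n,j}$. Hence $Y_n^{-1}=D-\lambda$ with $\sigma_-\leq D\leq\sigma_+$. If $(V_n-\lambda)\psi=J_n\xi$, then
$$
\psi=\diag(\omega_x-\lambda)^{-1}J_n(\xi-MJ_n^*\psi)\qtx{and so}(Y_n^{-1}+M)J_n^*\psi=\xi\,.
$$
The case $\xi=0$ shows that $V_n-\lambda$ is invertible. It follows that $J_n^*(V_n-\lambda)^{-1}J_n=(Y_n^{-1}+M)^{-1}$, and $\beta_{\lambda,n}\neq0$ by the definition of $I_0$.

In both examples, the discarded spaces $\VV_n^\perp$ therefore carry no eigenvalue in $I_0$. If $I_0\neq\emptyset$, the channel is not broken and $B_{1,\infty}\cap I_0\subset I_\gap$. The mean $y(\lambda)=\EE Y_n(\lambda)$ does not depend on $n$, and replacing $Y_n$ by $y$ turns $g_{\lambda,n}$ into $g_\lambda$.

Fix a compact interval $K\subset I_\tau$ of positive length. Each component of $Y_n$ is an average of at least $s_n$ independent, identically distributed variables, which are bounded on $K$ together with their $\lambda$-derivatives. So on $K$
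\begin{equation}\label{eq-var}
\EE\big(|Y_n-y|^2+|Y_n'-y'|^2\big)\leq C/s_n\,.
\end{equation}
Since $\beta_\lambda\neq0$ on $K$, there are $\varepsilon>0$ and a smooth compactly supported matrix function $F$ with the following property: if $\lambda\in K$ and $|Y_n(\lambda)-y(\lambda)|<\varepsilon$, then $\lambda\notin A_n$ and $T_{\lambda,n}=F(Y_n(\lambda))$. Here $F$ is \eqref{eq-T}, cut off outside a neighborhood of $y(K)$. In particular $F(y)\in\SL(2,\RR)$ and
$$
|\Tr F(y(\lambda))|=|1+\beta_\lambda^2-\alpha_\lambda\delta_\lambda|/|\beta_\lambda|<2\,.
$$
By Taylor's formula and \eqref{eq-var}, $W_n=F(Y_n)-F(y)$ satisfies $\|\EE W_n\|+\EE\|W_n\|^2\leq C/s_n$. By Lemma~\ref{lem-prod} and Fubini's theorem, almost surely
\begin{equation}\label{eq-tail}
\int_K\sup_{n>n_0}\|F(Y_n)\cdots F(Y_{n_0+1})\|^2\,d\lambda<\infty\qquad\text{for every }n_0\,.
\end{equation}

The inequality $\sup_K|h|^2\leq C_K\int_K(|h|^2+|h'|^2)$ and \eqref{eq-var} give $\EE\sum_n\sup_K|Y_n-y|^2<\infty$. So almost surely there is $n_0$ with $\sup_K|Y_n-y|<\varepsilon$ for all $n>n_0$. Then $K\cap B_{1,\infty}=K\cap B_{1,n_0}$ is a finite subset of $I_\gap$, and the product in \eqref{eq-tail} is $T_{\lambda,n_0,n}$. On a compact subinterval of $K$ avoiding this finite set, the first $n_0$ transfer matrices are bounded, so condition (b) of Theorem~\ref{th-ac} holds. Hence $K\subset\spec\Hh_\omega$, and the spectrum in the interior of $K$ is absolutely continuous off the finite set. Countably many such interiors cover $I_\tau$. \qed

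\section{Two counterexamples}\label{sec-ex}

\subsection{Trapping boundary conditions}

Let all $a_n=1$. For $n\neq1$ let $S_n$ be a single point with $\Ups_n=\Phi_n=1$, and put $V_n=5/2$ for $n<0$, $V_0=1/2$ and $V_n=0$ for $n>1$. Let $V_1=\smat{0&1\\1&0}$ and $\Ups_1=\Phi_1=\smat{1\\0}$. Then $A_1=\{0\}$, and all other $A_n$ are empty. At $\lambda=0$ we have the eigenfunction
$$
\Psi_n=2^n\;\;(n\leq0),\qquad\Psi_1=\smat{0\\1},\qquad\Psi_n=0\;\;(n>1),
$$
with $\|\Psi\|^2=7/3$. For $m,n\geq2$, every solution on $(-m,n]$ with $\vec x_n=0$ is a multiple of its restriction, and $\vec x_{-m}$ is parallel to $\vec y_*=5^{-1/2}\smat{2\\1}$. By \eqref{eq-finite} with $f=1$,
$$
\int r_{m,n,\vec y}\,d\lambda=2\quad\text{for }\vec y\neq\pm\vec y_*\,,\qtx{while}\int r_{m,n,\vec y_*}\,d\lambda\,\to\,2-\tfrac37\,.
$$
The missing mass is the atom $\nu_{m,n,\vec y_*}$ at $0$. If $\vec y_m$ alternates between $\vec y_*$ and $\smat{1\\0}$, the limit in \eqref{eq-line2} does not exist. So no choice of $\nu$ makes that formula true for all sequences.

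\subsection{An eigenvalue in a gap}

In Example 1 take $s_1=1$, $s_2=2$ and $\supp\tau=\{-2,\frac76,\frac32,2,3\}$, so that $0\in I_\gap$. For the point mass at $\frac32$ one has $\alpha_0=\delta_0=\frac65$ and $|\beta_0|=\frac45$, which satisfy the inequality defining $I_\tau$. Hence $0\in I_\tau$ if $\tau(\{\frac32\})$ is close enough to $1$.

With positive probability, the pair of matched points in $S_1$ has the potentials $(\frac32,\frac76)$ and the two pairs in $S_2$ have $(2,3)$ and $(2,-2)$. Let $\Psi$ take the values $(\frac43,-2)$, $\frac{\sqrt2}5(3,-1)$ and $\frac{\sqrt2}5(2,1)$ on these three pairs and vanish elsewhere. Then $\tilde x_1=-2$, $x_2=1$ and $\tilde x_2=0$, and one checks that $V_1\Psi_1=-\Phi_1$ and $V_2\Psi_2=2\Ups_2$. Thus $\Hh_\omega\Psi=0$, and with positive probability the spectrum in $I_\tau$ is not purely absolutely continuous.

\begin{thebibliography}{BMST}

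\bibitem[BST]{BST} B. Berm\'udez-C\'ardenas, C. Sadel and A. Taarabt, {\sl Multiplicity criteria for the absolutely continuous spectrum of finite hopping Hermitian operators}, arXiv:2611.24407 (2026)

\bibitem[BMST]{BMST} O. Bourget, G. Moreno, C. Sadel and A. Taarabt, {\sl On absolutely continuous spectrum for one-channel unitary operators}, arXiv:2405.08898 (2024)

\bibitem[dB]{dB} L. de Branges, {\sl Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968

\bibitem[BL]{BL} J. Breuer and Y. Last, {\sl Stability of spectral types for Jacobi matrices under decaying random perturbations}, J. Funct. Anal. {\bf 245}, 249--283 (2007)

\bibitem[Ca]{Ca} R. Carmona, {\sl One-dimensional Schr\"odinger operators with random or deterministic potentials: new spectral types}, J. Funct. Anal. {\bf 51}, 229--258 (1983)

\bibitem[CL]{CL} R. Carmona and J. Lacroix, {\sl Spectral Theory of Random Schr\"odinger Operators}, Birkh\"auser, 1990

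\bibitem[KLS]{KLS} A. Kiselev, Y. Last and B. Simon, {\sl Modified Pr\"ufer and EFGP transforms and the spectral analysis of one-dimensional Schr\"odinger operators}, Commun. Math. Phys. {\bf 194}, 1--45 (1998)

\bibitem[LS]{LS} Y. Last and B. Simon, {\sl Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. {\bf 135}, 329--367 (1999)

\bibitem[RS]{RS} M. Reed and B. Simon, {\sl Methods of Modern Mathematical Physics I: Functional Analysis}, revised edition, Academic Press, 1980

\bibitem[RMS]{RMS} R. del Rio, C. Martinez and H. Schulz-Baldes, {\sl Spectral averaging techniques for Jacobi matrices}, arXiv:0802.2913 (2008)

\bibitem[Sa1]{Sa1} C. Sadel, {\sl Anderson transition at two-dimensional growth rate on antitrees and spectral theory for operators with one propagating channel}, Ann. Henri Poincar\'e {\bf 17}, 1631--1675 (2016)

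\bibitem[Sa2]{Sa2} C. Sadel, {\sl Spectral theory of one-channel operators and application to absolutely continuous spectrum for Anderson type models}, arXiv:1703.08055 (2017)

\bibitem[Sa3]{Sa3} C. Sadel, {\sl Transfer matrices for discrete Hermitian operators and absolutely continuous spectrum}, arXiv:1903.10114 (2019)

\bibitem[Si]{Si} B. Simon, {\sl Orthogonal polynomials with exponentially decaying recursion coefficients}, in: Probability and Mathematical Physics, a volume in honor of Stanislav Molchanov, Amer. Math. Soc., 2007

\bibitem[SW]{SW} B. Simon and T. Wolff, {\sl Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians}, Comm. Pure Appl. Math. {\bf 39}, 75--90 (1986)

\end{thebibliography}

\end{document}
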